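\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\G{{\mathcal G}}
\def\N{{\mathcal N}}
\def\T{{\mathcal T}}
\def\geq{\geqslant}
\def\leq{\leqslant}

\title[Degrees and genera of curves on Fano threefolds]{Hyperplane sections and the degrees and genera of smooth curves on prime Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

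\begin{abstract}
Let $X\subset\PP^{g+1}$ be a smooth prime Fano threefold of genus $g$. We give an explicit list of pairs $(d,p)$, depending only on $g$, which contains the degree and the genus of every integral curve on $X$. Up to a few explicit series, it is defined by $0\leq p\leq d^2/(4g-4)$. We prove that every $X$ contains smooth irreducible curves realizing all but finitely many pairs in the list, and that a very general $X$ realizes all of them. The curves lie on smooth hyperplane sections: we show that every hyperbolic even lattice of rank two with a primitive class of square $2g-2$ and large discriminant is the Picard lattice of a smooth hyperplane section of the given $X$. As an application we find, on every $X$, the least degree of a smooth curve of each genus.
\end{abstract}

\maketitle

\section{Introduction}

Let $X\subset\PP^m$ be a smooth projective threefold. The \emph{Halphen problem} for $X$ asks for all pairs $(d,p)$ such that $X$ contains a smooth irreducible curve of degree $d$ and genus $p$.

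For $\PP^3$ the problem was solved by Gruson and Peskine \cite{GP}. Mori \cite{Mo} found the pairs that occur on smooth quartic surfaces, and Knutsen those that occur on $K3$ surfaces of any degree \cite{Kn1} and on Brill--Noether general $K3$ surfaces of low degree \cite{Kn2}. In these results on $K3$ surfaces the surface is chosen after the pair.

Here we treat the smooth prime Fano threefolds $X\subset\PP^{g+1}$ of degree $2g-2$, where $3\leq g\leq 12$ and $g\neq 11$. Ciliberto, Flamini and Knutsen \cite{CFK} proved that every such $X$ contains elliptic curves of all degrees from $\lfloor\frac{g+3}{2}\rfloor$ to $g+3$ and none of lower degree, and used them to construct $ACM$ and Ulrich bundles. They find the curves of least degree on special hyperplane sections, and they observe that in higher degree this argument applies only to a general $X$ (see \cite[Rem.~4.2]{CFK}). We consider all degrees and all genera.

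Set
\[ n:=g-1,\qquad \Delta(d,p):=d^2-4n(p-1). \]
We call a pair of integers $(d,p)$, with $d\geq1$ and $p\geq0$, \emph{admissible} if one of the following holds:
\begin{itemize}
\item[(a)] $p<d^2/4n$ and $(d,p)\neq(2n+1,n+1)$;
\item[(b)] $p=d^2/4n$ and $2n$ does not divide $d$;
\item[(c)] $g\in\{4,6,8\}$, $\Delta(d,p)=(\frac g2+1)^2$ and $d\equiv\pm(\frac g2+1)\pmod{2n}$;
\item[(d)] $(d,p)=(2nk,nk^2+1)$ for some integer $k\geq1$.
\end{itemize}
The pairs in (d) are those of complete intersections of type $(1,k)$ in $X$. Our first result is:

\begin{thm}\label{thm:nec}
Let $X\subset\PP^{g+1}$ be a smooth prime Fano threefold and $C\subset X$ an integral curve of degree $d$ and arithmetic genus $p$. Then $(d,p)$ is admissible.
\end{thm}

The weaker bound $p\leq d^2/4n+1$ is due to Liu and Ruan \cite{LR}, who use tilt stability. Bounds for curves of large degree on more general threefolds are in \cite{DRS,Liu}.

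Our second result concerns the hyperplane sections of a fixed $X$. Let $\Lambda_{d,p}$ be the lattice $\ZZ H\oplus\ZZ\lambda$ with $H^2=2n$, $H\cdot\lambda=d$ and $\lambda^2=2p-2$. Its determinant is $-\Delta(d,p)$. All embeddings of $\Lambda_{d,p}$ below send $H$ to the hyperplane class.

\begin{thm}\label{thm:lat}
Let $X\subset\PP^{g+1}$ be a smooth prime Fano threefold.
\begin{itemize}
\item[(i)] There is an integer $\Delta_0=\Delta_0(X)$ such that, whenever $\Delta(d,p)\geq\Delta_0$, some smooth hyperplane section $S$ of $X$ has $\Pic(S)\cong\Lambda_{d,p}$.
\item[(ii)] If $(d,p)$ is admissible and $\Delta(d,p)>0$, then $\Lambda_{d,p}$ is a primitive sublattice of $\Pic(S)$ for some smooth hyperplane section $S$ of $X$. If $X$ is very general, one can choose $S$ with $\Pic(S)\cong\Lambda_{d,p}$.
\end{itemize}
\end{thm}

From it we deduce the converse to Theorem \ref{thm:nec}, which is the main result of the paper:

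\begin{thm}\label{thm:main}
Let $X\subset\PP^{g+1}$ be a smooth prime Fano threefold. For all but finitely many admissible pairs $(d,p)$ there is a smooth irreducible curve of degree $d$ and genus $p$ on $X$. If $X$ is very general, there is such a curve if and only if $(d,p)$ is admissible.
\end{thm}

For instance, a very general quartic threefold contains a smooth curve of degree $d$ and genus $p$ exactly when $p=d^2/8+1$, or $p<d^2/8$ and $(d,p)\neq(5,3)$. Thus the whole of Mori's list occurs on a single threefold. For special $X$ we do not determine the finite set of missing pairs, and we know no case in which it is nonempty.

Theorem \ref{thm:nec} is proved in \S\ref{sec:pf1}. We cut $C$ with a $K3$ section of Picard number one, and combine Castelnuovo's method with Mukai's inequality for simple sheaves.

The difficulty in Theorem \ref{thm:lat} is that $X$ is fixed. A component of the Noether--Lefschetz locus in $|\O_X(1)|$ may carry more classes than expected, and the extra $(-2)$--curves may be fixed components of the linear system we need. A priori, the locus could also consist of singular sections. In \S\ref{sec:per} we deal with the first problem by a Bertini lemma for spaces of holomorphic functions, which sharpens Green's density argument (see \cite{CHM} and \cite[Ch.~5]{Vo}; compare also the general results on atypical Hodge loci in \cite{BKU}). We exclude the second by proving a Noether--Lefschetz theorem for the tangent hyperplane sections of every $X$. Theorems \ref{thm:lat} and \ref{thm:main} are then proved in \S\ref{sec:pf2} and \S\ref{sec:pf3}. For the discriminants below $\Delta_0$ we use, as in \cite{CFK}, Mukai's theorem on Brill--Noether general $K3$ surfaces (cf.\ Remark \ref{rem:mukai}).

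In \S\ref{sec:final} we apply our results to curves of least degree in each genus.

\medskip
The ground field is $\CC$. \emph{Very general} means outside a countable union of proper closed subsets.

\section{Basics on hyperplane sections}\label{sec:basics}

From now on $X\subset\PP^{g+1}$ is a smooth anticanonically embedded threefold with $\Pic(X)=\ZZ H$, where $H$ is the hyperplane class. We use the following standard facts (see \cite{IP} and \cite[\S2]{CFK}).

The threefold $X$ is a quartic if $g=3$, a complete intersection of a quadric and a cubic if $g=4$, and an intersection of quadrics if $g\geq5$. For each $g$, the Hilbert scheme $\mathfrak F_g$ of these threefolds is irreducible. One has $H\cdot c_2(X)=24$. The lines $\ell\subset X$ form a one--dimensional family, and $\N_{\ell/X}^*(1)$ is $\O_\ell(1)\oplus\O_\ell(2)$ or $\O_\ell\oplus\O_\ell(3)$.

Every hyperplane section is an integral arithmetically Gorenstein surface with trivial dualizing sheaf. A very general one is a $K3$ surface with Picard group $\ZZ H$. The singular ones form an irreducible hypersurface $X^*\subset|H|$, whose general member has one node and no other singularity. We put $W:=H^0(\O_X(1))$ and write $S_f$ for the surface defined by $0\neq f\in W$.

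Let $S$ be a $K3$ section with $\Pic(S)=\ZZ H$. For a sheaf $\F$ on $S$ put $s(\F):=\chi(\F)-\rk(\F)$. If $\F$ is slope--stable and $c_1(\F)=cH$, then $\chi(\F,\F)\leq2$, which is Mukai's inequality
\begin{equation}\label{eq:mukai}
\rk(\F)\,s(\F)\leq nc^2+1.
\end{equation}
The next lemma is Lazarsfeld's argument from \cite{La}.

\begin{lemma}\label{lem:laz}
Let $\Pic(S)=\ZZ H$ and let $A$ be a torsion--free sheaf of rank one on a curve $Y\in|\O_S(1)|$. Then $h^0(A)h^1(A)\leq g$.
\end{lemma}

\begin{proof}
We may assume that $h^0(A)>0$. Passing to the subsheaf generated by $H^0(A)$ does not decrease $h^1$, so we may also assume that $A$ is globally generated. The kernel $\F$ of $H^0(A)\otimes\O_S\to A$ is locally free, with $h^0(\F)=0$, $c_1(\F)=-H$, $\rk(\F)=h^0(A)$ and $s(\F)=h^1(A)$. A nonzero saturated subsheaf of $\F$ is a locally free subsheaf of a trivial bundle and has no sections, so its degree is negative. Hence $\F$ is slope--stable and \eqref{eq:mukai} applies.
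\end{proof}

The following is essentially contained in \cite{Kn1,Mo}.

\begin{lemma}\label{lem:rk2}
Let $S$ be a smooth hyperplane section with $\Pic(S)\cong\Lambda_{d,p}$, where $d\geq1$, $p\geq0$, $\Delta(d,p)>1$ and $(d,p)\neq(2n+1,n+1)$. Then $|\lambda|$ contains a smooth irreducible curve.
\end{lemma}

\begin{proof}
The class $\lambda$ is effective by Riemann--Roch, and we may assume that it is not the class of a $(-2)$--curve. Suppose that $\lambda\cdot R=-m<0$ for a $(-2)$--curve $R$. The class $\lambda':=\lambda-mR$ has square $2p-2$, so $\lambda'$ or $-\lambda'$ is effective. In the second case the primitive class $\lambda$ would be a multiple of $R$, which we have excluded. Hence $d':=H\cdot\lambda'$ satisfies $0<d'<d$.

Write $\lambda'=kH+y\lambda$. Then $y^2\Delta(d,p)=\Delta(d',p)<\Delta(d,p)$, so $y=0$ and $\lambda=kH+mR$. As $H,\lambda$ is a basis, $m=1$. Now $1=\lambda'\cdot R=kH\cdot R$ gives $(d,p)=(2n+1,n+1)$, a contradiction.

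Thus $\lambda$ is nef and primitive. By \cite{SD} the general member of $|\lambda|$ is smooth and irreducible, unless $p\geq 2$ and $\lambda=pE+R$, with $E$ an elliptic curve and $R$ a $(-2)$--curve such that $E\cdot R=1$. In that case $\Pic(S)$ would be unimodular.
\end{proof}

Suppose that $S_{f_1}$ has a singularity of type $A_k$ at $y$. For $f$ near $f_1$ there are coordinates near $y$, depending holomorphically on $f$, in which $S_f$ is given by
\begin{equation}\label{eq:Ak}
x_1x_2=P_f(z),\qquad P_f(z)=z^{k+1}+a_{k-1}(f)z^{k-1}+\cdots+a_0(f).
\end{equation}
The singular scheme of $S_{f_1}$ at $y$ is $\operatorname{Spec}\CC[z]/(z^k)$. Up to a unit, the derivative of $P_f$ at $f_1$ in the direction $w\in W$ is the restriction of $w$ to this scheme. We need to know which singularities occur in codimension two.

\begin{lemma}\label{lem:sing}
Let $Z\subset X^*$ be irreducible of codimension two in $|H|$, and let $[f]\in Z$ be general. Let $T\subset W$ be the tangent space at $f$ to the cone over $Z$, and $\ell\subset\PP^{g+1}$ the line defined by $T$. Then the singular scheme $\Sigma$ of $S_f$ is contained in $\ell$, and the singularities of $S_f$ are of type
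\[ A_1,\quad A_2,\quad A_3,\quad 2A_1\quad\text{or}\quad 3A_1. \]
In the last case the monodromy along $Z$ permutes the three nodes transitively.
\end{lemma}

\begin{proof}
A general point $y$ of a component of $\Sigma$ moves holomorphically as $f$ moves along $Z$. Differentiating $f(y)=0$ gives $w(y)=0$ for all $w\in T$, so $\Sigma$ is supported on $\ell$. Note that $f\in T$, so $f$ vanishes on $\ell$.

For a line $\ell'\subset X$, the $g$--dimensional space of linear forms vanishing on $\ell'$ generates $\N^*_{\ell'/X}(1)$. Its image in $H^0(\N^*_{\ell'/X}(1))$ therefore has dimension at least $3$. Hence the sections that are singular along a line form a family of dimension at most $g-3<\dim Z$, and $\Sigma$ is finite.

Differentiating $df(y)=0$ shows that $dw(y)$ lies in the image of the Hessian of $f$ at $y$, for all $w\in T$. As $H$ is very ample and $T$ has codimension two, the Hessian has corank at most one. So the singular points $y_j$ have types $A_{k_j}$. These types are constant along $Z$ near $[f]$, so the coefficients $a_i$ in \eqref{eq:Ak} vanish on $Z$. Hence every $w\in T$ vanishes on $\Sigma$, that is, $\Sigma\subset\ell$.

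It remains to treat the case in which $\Sigma$ has length $\sum k_j\geq3$.

Assume that $\ell\subset X$. Then $df$ is a nonzero section of $\N^*_{\ell/X}(1)$ vanishing on $\Sigma$. So this bundle is $\O_\ell\oplus\O_\ell(3)$, the section $df$ lies in the second summand, and $\Sigma$ is its zero scheme. For a given line, the hyperplanes with this property form a $\PP^{g-2}$. By dimension, $Z$ contains this $\PP^{g-2}$ and $[f]$ is general in it. It cuts a base point free series of degree $3$ on $\ell$, because the linear forms generate $\N^*_{\ell/X}(1)$. Hence $\Sigma$ consists of three distinct points, and they are permuted transitively.

Assume that $\ell\not\subset X$. Then $X$ is not an intersection of quadrics, so $g\leq4$. If $g=3$, the equation of the quartic surface $S_f$, restricted to $\ell$, vanishes to order at least $k_j+1$ at $y_j$. So $\sum(k_j+1)\leq4$ and the type is $A_3$.

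If $g=4$, then $\ell$ lies on the quadric $Q\supset X$, and $\Sigma=\ell\cap X$ has length $3$. If the type is not $A_3$, there is a node $y$, and $\ell$ is not tangent to $X$ at $y$. The hyperplane $f=0$ contains $\ell$ and the embedded tangent space $T_yX$, so it is $T_yQ$. As $\dim Z=3$, the variety $Z$ is the image of $X$ under the Gauss map of $Q$, and $y$ is general in $X$. It follows that $T$ consists of the polar forms of the points of $T_yX$. Thus $\ell$ is orthogonal, with respect to $Q$, both to $T_yX$ and to itself, so $Q\cap T_yQ$ is singular along $\ell$. Hence $Q$ is a cone and $\ell$ is a general ruling. Then $\Sigma$ is a general fiber of the projection of the irreducible variety $X$ from the vertex, and we conclude as before.
\end{proof}

\section{Proof of Theorem \ref{thm:nec}}\label{sec:pf1}

Let $C$ be as in the theorem. Let $S$ be a very general hyperplane section, so that $\Pic(S)=\ZZ H$, and put $\Gamma:=C\cap S$.

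If $(d,p)=(2n+1,n+1)$, then $\O_C(1)$ is nonspecial and $h^0(\O_C(1))=g$. So $C$ lies on two hyperplane sections of $X$, and these meet in a curve of degree $2n<d$, which is absurd. It therefore suffices to prove that $p\geq d^2/4n$ implies (b), (c) or (d).

\subsection{Degenerate curves}
Assume that $C$ lies on a hyperplane section $S'$, and that $p\geq d^2/4n$. Let $\I:=\I_{C/S'}$. Then
\begin{equation}\label{eq:chi}
\chi(\I(t))=nt^2-dt+p+1=1+\frac{(2nt-d)^2+4np-d^2}{4n}.
\end{equation}
Choose $k$ so that $a:=2nk-d$ satisfies $0\leq a<2n$.

Suppose that $a=0$. Then $\chi(\I(k))\geq1$, so by Serre duality there is a nonzero map $\O_{S'}\to\I(k)$ or $\I(k)\to\O_{S'}$. This map is injective, and its cokernel has finite length by \eqref{eq:chi}. Both sheaves have depth two, so it is an isomorphism. We are in case (d).

Suppose that $a>0$. If $p=d^2/4n$ we are in case (b), so let $p>d^2/4n$. Put $r:=\chi(\I(k))$ and $s:=\chi(\I(k-1))$. By \eqref{eq:chi} we have $r,s\geq2$, $r-s=a-n$ and
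\begin{equation}\label{eq:rs}
0>d^2-4np=(n-r-s)^2+4(n-rs).
\end{equation}
The restriction $A$ of $\I(k)$ to $Y:=S\cap S'$ is torsion--free of rank one and degree $a$, and there are exact sequences
\[ 0\to\I(k+j-1)\to\I(k+j)\to A(j)\to0. \]
Since $\omega_Y=\O_Y(1)$ and $a>0$, we have $h^1(A(j))=0$ for $j\geq1$. Hence $h^2(\I(k))=0$. Moreover $h^0(\I(k-1))=0$, because $d>2n(k-1)$. It follows that $r\leq h^0(\I(k))\leq h^0(A)$. As $\chi(A)=r-s$, also $s\leq h^1(A)$.

Lemma \ref{lem:laz} now gives $rs\leq n+1$. By \eqref{eq:rs} we must have $rs=n+1=g$ and $|n-r-s|\leq1$. The latter condition reads $1\leq(r-1)(s-1)\leq3$. So $\{r,s\}=\{2,g/2\}$ with $g\in\{4,6,8\}$. If $r=2$, then $a=\frac g2+1$ and $\Delta(d,p)=a^2$. If $s=2$, the same holds with $2n-a$ in place of $a$. We are in case (c).

\subsection{Nondegenerate curves}
Assume that $C$ spans $\PP^{g+1}$. We prove that $p<d^2/4n$, using the elementary inequality
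\begin{equation}\label{eq:tan}
kd-nk^2\leq d^2/4n,\quad\text{with equality only if } d=2nk.
\end{equation}
The set $\Gamma$ spans $\PP^g$ and is in uniform position. Its Hilbert function $h$ satisfies $h(1)=n+2$ and
\begin{equation}\label{eq:cast}
h(t+t')\geq\min\{d,\,h(t)+h(t')-1\},\qquad p\leq\sum_{t\geq1}\bigl(d-h(t)\bigr)
\end{equation}
(see \cite[Ch.~III]{Ha}). Write $\I_\Gamma$ for the ideal sheaf of $\Gamma$ in $S$, and put
\[ m:=h^1(\I_\Gamma(2))=d-h(2),\qquad b:=h^0(\I_\Gamma(2))=4n+2-h(2). \]
If $m>0$, then $d\geq2n+3+m$ by \eqref{eq:cast}.

\smallskip
{\bf $\bullet$ The case $m\leq2$.} Here $h(3)=d$, so $p\leq d-n-2+m\leq d-n$. If $p=d-n$, then $m=2$ and $d>2n$. We conclude by \eqref{eq:tan} with $k=1$.

\smallskip
{\bf $\bullet$ The case $m\geq3$ and $b\leq1$.} Here $h(2)\geq4n+1$, so \eqref{eq:cast} gives $h(t)\geq\min\{d,(2t-1)n+2\}$ for all $t\geq1$. If $k$ is the largest integer with $h(k)<d$, then $p\leq kd-nk^2-2k<d^2/4n$.

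\smallskip
{\bf $\bullet$ The case $m\geq3$ and $b\geq2$.} We first prove that
\begin{equation}\label{eq:b}
b\leq n+2,\quad\text{that is,}\quad h(2)\geq3n.
\end{equation}
Since $\Ext^1(\I_\Gamma(2),\O_S)$ has dimension $m$, there is a universal extension
\[ 0\to\O_S^{\oplus m}\to\E\to\I_\Gamma(2)\to0. \]
The sheaf $\E$ is torsion--free, $\Hom(\E,\O_S)=0$ and $s(\E)=b-1$.

Every nonzero torsion--free quotient $\G$ of $\E$ has positive degree. Indeed, let $\G_0\subset\G$ be the image of $\O_S^{\oplus m}$. Then $\G_0$ is globally generated, and $\G/\G_0$ is either a torsion sheaf or $\I_\Gamma(2)$. If $\deg\G\leq0$, then $\G/\G_0$ has finite length and $\G^{**}$ is trivial, which contradicts $\Hom(\E,\O_S)=0$.

If $\E$ is slope--stable, then $(m+1)(b-1)\leq4n+1$ by \eqref{eq:mukai}, and \eqref{eq:b} follows. Otherwise, by the previous paragraph, $\E$ has a saturated subsheaf $\E_1$ with $c_1(\E_1)=H$ and $\rk(\E_1)\leq(m+1)/2$. Choose it of least rank, and put $\E_2:=\E/\E_1$. Then $\E_1$ is slope--stable by minimality, and $\E_2$ is slope--stable by the previous paragraph. Hence
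\[ b-1=s(\E_1)+s(\E_2),\qquad s(\E_i)\leq\frac{n+1}{\rk(\E_i)}. \]
This proves \eqref{eq:b} if $\rk(\E_1)\geq2$. If $\rk(\E_1)=1$, then $\E_1=\I_\Xi(1)$ for a finite scheme $\Xi$, and $\E_1\to\I_\Gamma(2)$ is multiplication by a nonzero linear form. This form vanishes at no more than $n+1$ points of $\Gamma$, and $\Xi$ contains the others. So $s(\E_1)=n+1-\deg\Xi\leq2n+2-d<0$, and \eqref{eq:b} holds again.

As $d>2n+2$, the set $\Gamma$ does not lie on a union of two hyperplanes, so all curves in $|\I_\Gamma(2)|$ are integral. Two of them link $\Gamma$ to a scheme $\Gamma'$ of length $8n-d$. Duality on their intersection, which is arithmetically Gorenstein, gives
\[ d-h(t)=h^0(\I_{\Gamma'}(4-t))\quad\text{for } t\geq3. \]
By \eqref{eq:cast} and \eqref{eq:b},
\[ p\leq2d-4n-2+h^0(\I_{\Gamma'}(1))+h^0(\I_{\Gamma'}). \]
If $d<6n$, then $\deg\Gamma'>2n$, so $h^0(\I_{\Gamma'}(1))\leq1$ and $p<2d-4n$. If $6n\leq d<8n$, then $p\leq2d-3n-1<3d-9n$. If $d=8n$, then $p\leq13n+1<16n$. In each case $p<d^2/4n$ by \eqref{eq:tan}.

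Theorem \ref{thm:nec} is proved.

\section{Periods of hyperplane sections}\label{sec:per}

Since $W=H^0(-K_X)$, a nonzero $f\in W$ defines a rational $3$--form $1/f$ on $X$. If $S_f$ is smooth, its residue $\omega_f$ generates $H^{2,0}(S_f)$. Over a ball $B\subset W$ of smooth sections we identify the groups $H^2(S_f,\ZZ)$ with the $K3$ lattice $\Lambda$, and we put $L:=H^\perp$. The \emph{period} of $\lambda\in\Lambda_\CC$ is the holomorphic function
\[ u_\lambda(f):=\lambda\cdot[\omega_f]. \]
It is homogeneous of degree $-1$ and depends only on the projection $\bar\lambda\in L_\CC$ of $\lambda$. A class $\lambda\in\Lambda$ lies in $\Pic(S_f)$ if and only if $u_\lambda(f)=0$.

As $b_2(X)=1$, the space $L_\CC$ is the vanishing cohomology. The monodromy acts on it irreducibly (the proof of \cite[Thm.~3.27]{Vo} works over $\CC$). The classes with zero period form a proper invariant subspace, so
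\begin{equation}\label{eq:inj}
u_\lambda\not\equiv0\quad\text{for all } 0\neq\lambda\in L_\CC.
\end{equation}

\subsection{Smooth sections}

\begin{lemma}\label{lem:rank}
The period map $B\to\PP(L_\CC)$ has rank at least $2$ at a general point.
\end{lemma}

\begin{proof}
Let $S$ be very general and $\T:=\T_X|_S$. By local Torelli, the rank in question is that of the coboundary map $H^0(\O_S(1))\to H^1(\T_S)$ of
\[ 0\to\T_S\to\T\to\O_S(1)\to0. \]
So it equals $g+1-h^0(\T)$. It is positive by \eqref{eq:inj}, so the sequence does not split. We may assume that $h^0(\T)>0$. Let $\G\subset\T$ be the saturation of the subsheaf generated by $H^0(\T)$, and write $c_1(\G)=cH$, with $c\geq0$.

If $\rk(\G)=1$, then $c>0$ would split the sequence, because $h^0(\T_S(-c))=0$. So $h^0(\T)=1$.

If $\rk(\G)=2$, then $c>0$ would give a nonzero map $\T\to\O_S$, whereas $h^0(\O_S(-1))=h^0(\Omega_S)=0$. So $\G$ is trivial and $h^0(\T)=2$.

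If $\rk(\G)=3$, there is an injection $\O_S^{\oplus3}\to\T$. Its cokernel $A$ is a torsion--free sheaf of rank one on a curve $Y\in|\O_S(1)|$. From $c_2(\T)=24$ we get $\chi(A)=n-24<-n=\chi(\O_Y)$. So $h^0(A)=0$ and $h^0(\T)=3$.

This proves the lemma for $g\geq4$. If $g=3$, then $h^0(\T_S(1))=h^0(\Omega_S(1))=0$, by the conormal and Euler sequences of $S\subset\PP^3$. If $v_1,v_2\in H^0(\T)$ have images $l_1,l_2\in H^0(\O_S(1))$, then $l_1v_2-l_2v_1$ is a section of $\T_S(1)$, so it is zero. Hence $\rk(\G)=1$, and the period map has rank $3$.
\end{proof}

The next lemma is an analytic form of the fact that a general hyperplane section of a nondegenerate variety spans the hyperplane.

\begin{lemma}\label{lem:bertini}
Let $V$ be a finite--dimensional space of holomorphic functions without common zeros on a connected complex manifold $B$. Let $x_0\in B$ be a point where the induced map to projective space has rank at least $2$, and let $u_0\in V$ satisfy $u_0(x_0)=0$ and $du_0(x_0)\neq0$. For $u$ in a small ball $\Omega\subset V$ around $u_0$, let $D_u$ be the smooth connected hypersurface defined by $u$ in a suitable neighborhood of $x_0$. Then, for $u$ outside a proper analytic subset of $\Omega$, the only elements of $V$ vanishing on $D_u$ are the multiples of $u$.
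\end{lemma}

\begin{proof}
Near $(x_0,u_0)$, the hypersurface $I:=\{(x,u):u(x)=0\}$ is smooth and is a product over $\Omega$, with fibers $D_u$. So, outside a proper analytic subset of $\Omega$, the spaces $K_u:=\{v\in V:v|_{D_u}=0\}$ form a holomorphic vector bundle $K$. By the assumption on the rank, $\bar V_u:=V|_{D_u}$ has dimension at least $2$.

Let $u\mapsto v_u$ be a nonzero local section of $K$, and write
\[ v_u(x)=u(x)^m\,\psi(x,u), \]
with $m\geq1$ and $\psi$ holomorphic and not identically zero on $I$. Differentiate with respect to $u$ in the directions $w_1,\ldots,w_m\in V$. The result is an element of $V$ whose restriction to $D_u$ is $m!\,\psi\, w_1\cdots w_m$. So multiplication by $\psi\, w_1\cdots w_{m-1}$ maps $\bar V_u$ to itself. This operator has an eigenvector and $D_u$ is connected, so $\psi\, w_1\cdots w_{m-1}$ is constant on $D_u$ for all choices of the $w_i$. As $\dim\bar V_u\geq2$, this forces $m=1$, and then $\psi|_{D_u}$ is a constant $c(u)$.

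The section $v_u-c(u)u$ of $K$ vanishes to order at least $2$ along $I$. By what we just proved, it is zero. Hence $K_u=\CC u$.
\end{proof}

\begin{prop}\label{prop:cone}
There is a nonempty open cone $\mathcal C\subset L_\RR$, consisting of vectors of negative square, with the following property. If $\lambda\in\Lambda$ and $\bar\lambda\in\mathcal C$, then $\Pic(S_f)_\QQ=\QQ H\oplus\QQ\lambda$ for some $f\in B$.
\end{prop}

\begin{proof}
By \eqref{eq:inj} we may regard $V:=L_\CC$ as a space of functions on $B$. Let $f_0$ be a point where the period map has rank at least $2$. Some derivative of $[\omega_f]$ at $f_0$ has a nonzero primitive $(1,1)$--component. So there is a real primitive $(1,1)$--class $\lambda_0$ with $u_{\lambda_0}(f_0)=0$ and $du_{\lambda_0}(f_0)\neq0$.

Apply Lemma \ref{lem:bertini} at $(f_0,\lambda_0)$. A proper analytic subset of $\Omega$ cannot contain $\Omega\cap L_\RR$. Let $\mathcal C$ consist of the positive multiples of the real points of $\Omega$ outside the exceptional subset. Each of them is primitive of type $(1,1)$ on some $S_f$, so it has negative square. If $\bar\lambda\in\mathcal C$, no class in $\Lambda$ outside $\QQ H\oplus\QQ\lambda$ has identically vanishing period on the corresponding hypersurface. A very general point $f$ of that hypersurface has the required property.
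\end{proof}

\subsection{Singular sections}
We recall how periods behave near a section $S_{f_1}$ whose singular points $y_j$ have types $A_{k_j}$. Let $z_0,\ldots,z_{k_j}$ be the roots of the polynomial $P_f$ in \eqref{eq:Ak} at $y_j$. The vanishing cycles at $y_j$ span the root lattice
\[ R_j=\Bigl\{\rho=(\rho_0,\ldots,\rho_{k_j})\in\ZZ^{k_j+1}:\ \sum\rho_i=0\Bigr\}\subset L. \]
Near $y_j$ the form $\omega_f$ is a unit times $dx_1\wedge dz/x_1$. Integrating first over a circle in $x_1$ gives
\begin{equation}\label{eq:per}
u_\rho(f)=\sum_i\rho_i\,\Phi(z_i,f),
\end{equation}
where $\Phi$ is holomorphic and $\partial_z\Phi(0,f_1)\neq0$. A rational class orthogonal to $R:=\bigoplus R_j$ is represented by a cycle that avoids the singular points, so its period extends holomorphically to a neighborhood of $f_1$.

In particular, let $y$ be a node with vanishing cycle $\delta$. Then $u_\delta^2$ is a reduced equation of the corresponding branch of $X^*$, and its differential is proportional to evaluation at $y$.

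We can now prove the Noether--Lefschetz theorem for tangent sections.

\begin{prop}\label{prop:nodal}
Let $S_{f_0}$ have one node and no other singularity, and let $\delta$ be the vanishing cycle. If $\nu\in L_\QQ$ is orthogonal to $\delta$ and $u_\nu$ vanishes on $X^*$ near $f_0$, then $\nu=0$.
\end{prop}

\begin{proof}
Let $X^*_\circ\subset X^*$ be the connected open set of one--nodal sections. The classes $\nu$ as in the statement form a local system on $X^*_\circ$ with an integral structure. They are primitive of type $(1,1)$ on the minimal resolutions, so the intersection form is negative definite on them, and the local system has finite monodromy. Assume that it is nonzero.

Let $\Pi\subset|H|$ be a very general plane. There is a smooth projective curve $D$, finite over $\Pi\cap X^*$, such that the local system has a nonzero section $\nu$ on the preimage $D_\circ$ of $X^*_\circ$. Consider a point of $D\setminus D_\circ$, with image $[f_1]$. Then $[f_1]$ is a very general point of a component $Z$ of $X^*\setminus X^*_\circ$ of codimension two in $|H|$, and $\Pi$ is transversal to $Z$ there. So Lemma \ref{lem:sing} applies, and the tangent space of $\Pi$ maps isomorphically onto $H^0(\O_\ell(1))$. We claim that
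\begin{equation}\label{eq:orth}
\text{$\nu$ is orthogonal to the vanishing lattice $R$ of $S_{f_1}$.}
\end{equation}

Write $\nu=\nu_0+\rho$, with $\nu_0\perp R$ and $\rho\in R_\QQ$. Let $\delta\in R$ now denote the vanishing cycle along the chosen branch of $D$, so that $\rho\cdot\delta=0$. Lift $\Pi$ locally to $W$, and let $\sigma$ be the distance from $f_1$. Along the branch we have $u_\rho=-u_{\nu_0}$. The left hand side tends to $0$ and the right hand side is holomorphic near $f_1$. So
\begin{equation}\label{eq:O}
u_\rho=O(\sigma)\quad\text{along the branch.}
\end{equation}

{\bf $\bullet$ Type $A_k$, with $k=2,3$.} By transversality, $a_0$ and $a_1$ are local coordinates on $\Pi$. Put $\varepsilon:=\max|z_i|$. Then $a_0$ and $a_1$ are $O(\varepsilon^k)$, hence so are $\sigma$ and all the coefficients $a_i$. Along a sequence of points of the branch tending to $f_1$, the vector $(z_i/\varepsilon)$ therefore converges to the vector $(r_i)\neq0$ of roots of a polynomial $z^{k+1}+a'z+a''$ with a double root. Number the roots so that $z_0=z_1$ on the branch. Then $(r_i)$ is proportional to
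\[ (1,1,-2)\quad\text{or}\quad(1,\,1,\,-1+\sqrt{-2},\,-1-\sqrt{-2}). \]
By \eqref{eq:per} and \eqref{eq:O} we have $\sum\rho_ir_i=0$. The $\rho_i$ are rational, their sum is zero, and $\rho_0=\rho_1$. It follows that $\rho=0$.

{\bf $\bullet$ Types $2A_1$ and $3A_1$.} Let $\delta_1=\delta,\delta_2,\ldots$ be the vanishing cycles, put $\beta_j:=u_{\delta_j}^2$, and write $\rho=\sum_{j\geq2}\alpha_j\delta_j$. The differentials $d\beta_j$ are pairwise independent on $\Pi$. So, for $j\geq2$, the period $u_{\delta_j}$ has exact order $\sigma^{1/2}$ along the branch. If there are two nodes, \eqref{eq:O} gives $\rho=0$.

If there are three nodes, they are collinear, so there is a relation $\sum\gamma_j\,d\beta_j=0$ at $f_1$. It is unique up to a scalar, and all $\gamma_j$ are nonzero. Suppose that $\rho\neq0$. By \eqref{eq:O} the terms of order $\sigma^{1/2}$ cancel. Hence $\alpha_2\alpha_3\neq0$ and
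\[ \gamma_3/\gamma_2=-(\alpha_3/\alpha_2)^2=:\kappa\in\QQ_{<0}. \]
The ratio $\gamma_3/\gamma_2$ is a holomorphic function on the cover of an open subset of $Z$ that orders the nodes. It has a rational value at a very general point, so it is constant on the component of the cover through that point. By Lemma \ref{lem:sing} the monodromy contains a $3$--cycle. Hence $\gamma_3/\gamma_2=\gamma_1/\gamma_3=\gamma_2/\gamma_1=\kappa$, so $\kappa^3=1$, a contradiction. This proves \eqref{eq:orth}.

By \eqref{eq:inj} there is an $m\geq0$ such that the $m$--th total derivative of $u_\nu$, as a function on $W$, is nonzero at some point of $D_\circ$. This derivative is homogeneous of degree $-1-m$, so it is a nonzero holomorphic section of
\[ \Sym^m(W^*)\otimes\O_{|H|}(-1-m) \]
over $D_\circ$. By \eqref{eq:orth}, the function $u_\nu$ is holomorphic near the image of each point of $D\setminus D_\circ$, so the section extends to $D$. This is impossible, because $\O_{|H|}(-1-m)$ has negative degree on $D$.
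\end{proof}

\section{Proof of Theorem \ref{thm:lat}}\label{sec:pf2}

\subsection{Large discriminants}
Replacing $\lambda$ by $\lambda+kH$ does not change the lattice. So we may fix $d$ with $0\leq d<2n$ and let the integer $p$ tend to $-\infty$.

Let $\mathcal C$ be the cone of Proposition \ref{prop:cone}, and choose $v\in\mathcal C\cap L$. An even lattice of rank two embeds primitively in $U^{\oplus2}$, where $U$ is the hyperbolic plane, and its primitive embedding in $\Lambda$ is unique up to isometry (see \cite[Ch.~14, \S1]{Hu}). Applying this to the saturation of $\ZZ H+\ZZ v$, we may write
\[ \Lambda=U^{\oplus2}\oplus U\oplus E_8(-1)^{\oplus2},\qquad H,v\in U^{\oplus2}. \]
As $H$ is primitive, there is a $\lambda_0\in U^{\oplus2}$ with $H\cdot\lambda_0=d$.

Let $k$ be the largest integer with $(\lambda_0+kv)^2\geq2p-2$. Since $v^2<0$, it exists for $p\ll0$ and tends to infinity. The difference $N:=(\lambda_0+kv)^2-(2p-2)$ is even and nonnegative, and $N=O(k)$. The lattice $E_8$ contains four pairwise orthogonal roots, so by Lagrange's theorem there is a $w\in E_8(-1)$ with $w^2=-N$. Let $e$ be a primitive isotropic vector in the third copy of $U$, and put
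\[ \lambda:=\lambda_0+kv+e+w. \]
Then $H\cdot\lambda=d$ and $\lambda^2=2p-2$. The summand $e$ makes $\ZZ H\oplus\ZZ\lambda$ primitive in $\Lambda$. As $w=O(\sqrt k)$, the vector $\bar\lambda/k$ tends to $v$, so $\bar\lambda\in\mathcal C$ for $p\ll0$. Proposition \ref{prop:cone} now gives (i).

\subsection{All admissible lattices}
Let $(d,p)$ be admissible with $\Delta:=\Delta(d,p)>0$, that is, of type (a), (b) or (c). We first realize $\Lambda_{d,p}$ on one threefold.

A polarized $K3$ surface $(S,H)$ of genus $g$ is \emph{Brill--Noether general} if $h^0(M)h^0(H-M)\leq g$ for all $M\neq0,H$ in $\Pic(S)$. Mukai's theorem says that, for $6\leq g\leq10$ and $g=12$, every such surface is a hyperplane section of a smooth prime Fano threefold (see \cite[Thms.~4.4 and 5.5]{Mu}, and also \cite[\S2]{GLT} and the proof of \cite[Prop.~4.1]{CFK}).

\begin{lemma}\label{lem:one}
There are a threefold $[X_1]\in\mathfrak F_g$ and a smooth hyperplane section $S_1\subset X_1$ with $\Pic(S_1)\cong\Lambda_{d,p}$.
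\end{lemma}

\begin{proof}
By \cite[Thm.~1.1]{Kn1} there is a smooth $K3$ surface $S_1\subset\PP^g$ with $\Pic(S_1)\cong\Lambda_{d,p}$, which is an intersection of quadrics if $g=5$. For $g\leq5$ it is a complete intersection, and we conclude by the theorems of Bertini and Lefschetz.

Let $g\geq6$. We check that $S_1$ is Brill--Noether general (compare \cite{Kn2}). If it is not, then by the list in \cite[\S2]{GLT} it carries a class $M$ such that $\Delta':=(H\cdot M)^2-2nM^2$ satisfies $0<\Delta'<4n$. The same list gives $\Delta'\leq9$ if $g=6$, and $\Delta'\leq21$ if $g=8$. But $\Delta'$ is a multiple of $\Delta$. In cases (a) and (b) we have $\Delta\geq4n$. In case (c) we have $\Delta=16$ for $g=6$, and $\Delta=25$ for $g=8$. This is a contradiction, so Mukai's theorem applies.
\end{proof}

In particular, $\Lambda_{d,p}$ has no class of square $-2$ orthogonal to $H$.

We now specialize, following the dimension count in \cite[Prop.~4.1]{CFK}. In $\mathfrak F_g\times(\PP^{g+1})^*$, consider the pairs defining a smooth section whose Picard lattice contains $\Lambda_{d,p}$ primitively. They form a closed algebraic subset of the open set of smooth sections. Locally it is a finite union of sets $\{u_\lambda=0\}$, and by \eqref{eq:inj} these are hypersurfaces that contain no open subset of a fiber over $\mathfrak F_g$. Let $\mathfrak N$ be the closure of a component through $(X_1,S_1)$. Then $\mathfrak N\to\mathfrak F_g$ is proper and dominant, so every fiber $\mathfrak N_X\subset|H|$ is nonempty of dimension at least $g$.

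Suppose that $\mathfrak N_X$ contains no smooth section. Then $\mathfrak N_X=X^*$. Let $[f_0]\in X^*$ be general, with vanishing cycle $\delta$. Take the double cover of a neighborhood of $(X,[f_0])$ in $\mathfrak F_g\times(\PP^{g+1})^*$ branched along the locus of singular sections. On it the period map extends holomorphically to the period domain. So, after shrinking, only finitely many classes $\lambda\in\Lambda$ of degree $d$ and square $2p-2$ have a period with a zero there. It follows that one class $\lambda$, which spans with $H$ a primitive copy of $\Lambda_{d,p}$, has a period that vanishes on $X^*$ near $f_0$.

Since $u_\delta$ also vanishes on $X^*$, Proposition \ref{prop:nodal} applies to the projection of $\lambda$ to $\langle H,\delta\rangle^\perp$. It gives $\lambda\in\QQ H+\QQ\delta$. By primitivity $\delta\in\Lambda_{d,p}$, a contradiction. Hence $\mathfrak N_X$ contains a smooth section, which proves the first assertion of (ii).

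As $S_1$ has Picard number two, the smooth sections in $\mathfrak N$ of higher Picard number lie in countably many proper closed subsets of $\mathfrak N$. For very general $X$, each of these meets $\mathfrak N_X$ in dimension less than $g$, and so does the locus of singular sections. Hence some smooth section of $X$ has Picard lattice $\Lambda_{d,p}$.

Theorem \ref{thm:lat} is proved.

\section{Proof of Theorem \ref{thm:main}}\label{sec:pf3}

The pairs of type (d) are realized by general complete intersections. Every other admissible pair has $\Delta(d,p)\geq3n>1$. So the assertion for very general $X$ follows from Theorems \ref{thm:nec} and \ref{thm:lat}(ii) and Lemma \ref{lem:rk2}.

Let $X$ be arbitrary. The admissible pairs with $\Delta(d,p)\geq\Delta_0$ are realized by Theorem \ref{thm:lat}(i) and Lemma \ref{lem:rk2}. Those with $0<\Delta(d,p)<\Delta_0$ fall into finitely many classes, according to the value of $\Delta(d,p)$ and the residue of $d$ modulo $2n$. Choose one admissible pair in each class, and take $S$ and $\lambda\in\Pic(S)$ as in Theorem \ref{thm:lat}(ii). Every pair in the class consists of the degree and the genus of a divisor $\lambda+kH$. For $k\gg0$ this divisor is very ample, so its general member is smooth and irreducible. This accounts for all but finitely many pairs in the class, and Theorem \ref{thm:main} is proved.

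\begin{remark}\label{rem:mukai}
Bayer, Kuznetsov and Macr\`i \cite{BKM} give a detailed proof of Mukai's description of $K3$ surfaces of Picard number one, and they remark that they do not know how to prove it for all Brill--Noether general surfaces. We use the statement as published in \cite{Mu}, only in Lemma \ref{lem:one} and only for $g\geq6$. Theorems \ref{thm:nec} and \ref{thm:lat}(i) and Proposition \ref{prop:nodal} do not depend on it. Neither does the following consequence of Theorem \ref{thm:lat}(i): for every $X$ there is a constant $c$ such that all pairs with $d\geq1$ and $0\leq p\leq d^2/4n-c$ are realized by smooth irreducible curves on $X$.
\end{remark}

\section{An application to curves of least degree}\label{sec:final}

For $p\geq0$, let $d_g(p)$ be the least $d$ such that $(d,p)$ is admissible. Thus $d_g(0)=1$ and $d_g(1)=\lfloor\frac{g+3}{2}\rfloor$. These two values are attained on every $X$, by lines and by the elliptic curves of \cite{CFK}. We show that the same holds in every genus, so the pairs $(d_g(p),p)$ are never among the exceptions in Theorem \ref{thm:main}.

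\begin{prop}
On every smooth prime Fano threefold $X\subset\PP^{g+1}$, and for every $p\geq2$, the least degree of a smooth irreducible curve of genus $p$ is $d_g(p)$.
\end{prop}

\begin{proof}
Put $d:=d_g(p)$. By Theorem \ref{thm:nec} it suffices to find a smooth irreducible curve of genus $p$ and degree at most $d$. This is clear in case (d). Otherwise, Theorem \ref{thm:lat}(ii) gives a smooth section $S$ with a class of degree $d$ and square $2p-2>0$. Reflecting it successively in $(-2)$--curves that it meets negatively, we reach a nef class $\lambda$ of the same square and of degree at most $d$. By \cite{SD}, either $|\lambda|$ contains a smooth irreducible curve, or $\lambda=pE+R$ with $E$ an elliptic curve and $R$ a $(-2)$--curve.

In the second case put $e:=\deg E$. The pair $(e,1)$ is admissible, so $e\geq3$ and $e^2\geq3n$. From $d-1\geq pe$ we get $(d-1)^2\geq3np^2>4np$ and $d-1\geq3p$. So $(d-1,p)$ is admissible of type (a), contrary to the definition of $d$.
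\end{proof}

\end{document}
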